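\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[a4paper,top=1in,bottom=1in,left=0.9in,right=0.9in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[lemma]{Remark}

\title{On the stability of minimal submanifolds in ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ellipsoid of Euclidean space, of the round sphere or of hyperbolic space contains no closed stable minimal submanifold, whatever its dimension and its semi-axes, and that the solid ellipsoid contains no stable free boundary minimal submanifold. Both facts follow from an estimate for stationary varifolds which extends Simons' eigenvalue bound and involves only the largest semi-axis.
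\end{abstract}

\maketitle

\section*{Introduction}

A minimal submanifold is \emph{stable} if the second variation of its volume is non-negative, and it is a basic problem to decide which Riemannian manifolds contain such objects. Homology forces their presence, at least in the class of currents, so the problem is most interesting on spheres. Simons \cite{Simons} showed that on a round sphere of radius $r$ the first Jacobi eigenvalue of any closed $k$-dimensional minimal submanifold of positive codimension is at most $-k/r^2$. Lawson and Simons \cite{LS} extended the instability to currents and varifolds, and conjectured that it persists on simply connected, strictly $\frac14$-pinched manifolds.

Much of the subsequent work concerns convex hypersurfaces $M^n\subset\Rbb^{n+1}$. For these, stable minimal submanifolds have been excluded under several conditions on the curvature \cite{HowardWei,ShenHe,ShenXu}, in particular when $M$ is $\frac15$-pinched (Hu--Wei \cite{HuWei}) or $\frac{1}{\sqrt{n+1}}$-pinched with $n\geq3$ (Chen--Wang \cite{ChenWang}). Convexity alone is not enough: Cheng \cite{Cheng} constructed positively curved convex hypersurfaces containing stable closed geodesics in every odd dimension $n\geq 3$, and stable figure eights in every dimension $n\geq3$.

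After the round sphere, the first examples to consider are the ellipsoids, and they have been used to test these criteria (see \cite[Section 3]{Chen}, and \cite{Zhang} for related results). Even here the picture was incomplete. The pinching theorems apply only while the ratios of the semi-axes stay bounded. Ellipsoids of revolution are conformally round, so for $2\leq k\leq n-2$ they are covered by Chen's improvement \cite{Chen} of a theorem of Franz and Trinca \cite{FT}. Closed geodesics for even $n$, and two-sided hypersurfaces, are handled by the classical arguments of Synge and Simons. To our knowledge, it was not known whether a general ellipsoid can contain a stable minimal submanifold.

We answer this question in every dimension and codimension, and in all space forms. Let $M_\kappa$ be the simply connected $(n+1)$-dimensional space form of curvature $\kappa$. Let $\sn$ solve $f''+\kappa f=0$ with $f(0)=0$, $f'(0)=1$, and put $\cs=\sn'$ and $\tn=\sn/\cs$. Fix $o\in M_\kappa$ and an orthonormal basis of $T_oM_\kappa$. The \emph{solid ellipsoid} with semi-axes $r_1,\dots,r_{n+1}>0$ is
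\[
\Omega=\Big\{\exp_o(\rho\theta)\;:\;|\theta|=1,\ \rho\geq0,\ \tn^2(\rho)\sum_{a=1}^{n+1}\frac{\theta_a^2}{\tn^2(r_a)}\leq1\Big\},
\]
where $\rho$ and the $r_a$ are smaller than $\pi/(2\sqrt\kappa)$ if $\kappa>0$. Thus $\Omega$ is a Euclidean ellipsoid in the gnomonic or Klein chart centred at $o$. We denote by $\lambda_1(\Sigma)$ the first eigenvalue of the second variation of a minimal submanifold $\Sigma$.

\begin{theo}\label{main}
Let $\Omega\subset M_\kappa$ be a solid ellipsoid with largest semi-axis $r$, and let $\Sigma$ be either:
\begin{enumerate}
\item[$\mathrm{(i)}$] a closed minimal submanifold of $\partial\Omega$ of dimension $1\leq k\leq n-1$;
\item[$\mathrm{(ii)}$] a compact free boundary minimal submanifold of $\Omega$ of dimension $1\leq k\leq n$.
\end{enumerate}
Then
\[
\lambda_1(\Sigma)\leq-\frac{k}{\sn^2(r)}.
\]
In particular, $\Sigma$ is unstable.
\end{theo}

\begin{remark*}
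The constant is sharp. In case (i), equality holds for the great spheres of a geodesic sphere of radius $r$. It also holds on arbitrarily elongated ellipsoids. Indeed, let $\kappa=0$, suppose that $k+1$ of the semi-axes coincide, and that $r$ is among the others. The corresponding round section is totally geodesic in $\partial\Omega$, and its Jacobi operator splits into the scalar operators $-\Delta-k/r_a^2$, one for each remaining axis.
\end{remark*}

\begin{remark*}
For $\kappa\geq0$, the instability in case (ii) is known for all convex domains, see \cite{Fraser,Schoen,Simons}, and \cite{CST} for conformal domains with non-negative curvature. The case $\kappa<0$ is of a different nature. For $\kappa=-1$, a geodesic chord of length $2d$ that meets the boundary of a strictly convex domain orthogonally is stable as soon as the principal curvatures at its endpoints are smaller than $\tanh d$. Moreover, at an endpoint of the $e$-th axis the principal curvatures of $\partial\Omega$ are $\tn(r_e)/\tn^2(r_a)$, $a\neq e$. Hence a thin hyperbolic ellipsoid has points where all its sectional curvatures are close to $-1$.
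\end{remark*}

Theorem~\ref{main} is a special case of a statement that requires no regularity. Here a varifold in $\Omega$ is called stationary if it is critical for the flows preserving $\Omega$. This class contains the stationary varifolds of $\partial\Omega$, free boundary soap films and networks with arbitrary junctions, and periodic billiard trajectories.

\begin{theo}\label{varifold}
Let $\Omega\subset M_\kappa$ be a solid ellipsoid with largest semi-axis $r$, and let $V\neq0$ be a stationary $k$-varifold in $\Omega$, $1\leq k\leq n$. If $k=n$, assume that $V$ is not carried by the tangent planes of $\partial\Omega$. Then there is a vector field $X$ on $\Omega$, tangent to $\partial\Omega$, such that
\[
\delta^2V(X)<0\qquad\text{and}\qquad\delta^2V(X)\leq-\frac{k}{\sn^2(r)}\int|X^\perp|^2\,dV.
\]
\end{theo}

The spherical case has the following consequence for elliptic cones in Euclidean space.

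\begin{cor}\label{cone}
Let $\Omega$ be a solid ellipsoid of the unit sphere of $\Rbb^{n+2}$ with largest semi-axis $r$, and let $\Sigma$ be as in Theorem~\ref{main}. If
\[
\sin r<\frac{2\sqrt k}{k+1},
\]
then the cone over $\Sigma$ is unstable in the cone over $\partial\Omega$ in case $\mathrm{(i)}$, and in the cone over $\Omega$ in case $\mathrm{(ii)}$. In case $\mathrm{(i)}$ the threshold is sharp.
\end{cor}

For planes through the vertex of a circular cone, see Morgan \cite{Morgan} and Leonardi--Vianello \cite{LV}.

As in \cite{Simons,LS}, we sum the second variation over a finite family of vector fields. On a hypersurface, the customary family consists of the orthogonal projections of constant vector fields. The resulting integrand is positive on some planes when one principal curvature dominates the others, which is why pinching is usually assumed. We use instead the generators of projective transformations preserving $\Omega$. For $\kappa=0$ these are constant vector fields projected to $\partial\Omega$ \emph{along the position vector}. With suitable weights, and up to terms that vanish by stationarity, their trace is a product of two simple factors (Lemma~\ref{sum}). For $\kappa>0$ one of the factors can change sign, and we correct this by multiplying the fields by a scalar function before summing. This last device comes from the work on conformal metrics of Franz--Trinca \cite{FT}, Chen \cite{Chen} and de Carvalho--Santos--Trinca \cite{CST}.

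The argument relies on the projective symmetries of $\Omega$, so it does not address the Lawson--Simons conjecture for general pinched metrics. It also produces only one negative direction. We do not know whether Simons' bound $n-k$ for the Morse index holds on every ellipsoid.

Section~\ref{prelim} collects the facts we need on space forms and varifolds. Section~\ref{second} computes the second variation along a single projective vector field. The trace is taken in Section~\ref{proofs}, where Theorems~\ref{main} and~\ref{varifold} and Corollary~\ref{cone} are proved.

\section{Preliminaries}\label{prelim}

We write $g=\la\cdot,\cdot\ra$ for the metric of $M_\kappa$ and $\nabla$ for its Levi-Civita connection. The indices $a,d$ run from $1$ to $n+1$.

\subsection{Space forms}
At the point $\exp_o(\rho\theta)$ we set
\[
c=\cs(\rho),\qquad x_a=\sn(\rho)\theta_a,\qquad Y=\sn(\rho)\,\partial_\rho .
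\]
For $\kappa=0$ we have $c=1$, the $x_a$ are Cartesian coordinates and $Y$ is the position vector. For $\kappa\neq0$, the map $(c,x)$ is the standard embedding of $M_\kappa$ as a quadric, with $g=\sum_a dx_a^2+\kappa^{-1}dc^2$. In all cases, for every tangent vector $v$,
\begin{gather}
\nabla_vY=cv,\qquad\nabla c=-\kappa Y,\qquad\nabla_v\nabla x_a=-\kappa x_av,\label{id1}\\
\la\nabla x_a,\nabla x_d\ra=\delta_{ad}-\kappa x_ax_d,\qquad\la Y,\nabla x_a\ra=cx_a,\qquad\kappa|Y|^2=\kappa\sum_ax_a^2=1-c^2,\label{id2}\\
\sum_ax_a\nabla x_a=cY,\qquad\sum_a\la\nabla x_a,v\ra^2=|v|^2-\kappa\la Y,v\ra^2.\label{id3}
\end{gather}

\subsection{Ellipsoids}
We put
\[
b_a=\tn^2(r_a),\qquad\mu_a=1+\kappa b_a,\qquad F=\sum_a\frac{x_a^2}{b_a}-c^2 .
\]
On $\Omega$ we have $c>0$ and $F\leq0$, with $F=0$ exactly on $\partial\Omega$. Since $\cs^2+\kappa\sn^2=1$,
\begin{equation}\label{mu}
\mu_a=\cs^{-2}(r_a)>0,\qquad\frac{b_a}{\mu_a}=\sn^2(r_a)\leq\sn^2(r),\qquad\kappa\sn^2(r)<1.
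\end{equation}
From \eqref{id1} and \eqref{id2} we get
\begin{gather}
\la\nabla F,\nabla x_a\ra=\frac{2x_a}{b_a}-2\kappa x_aF,\qquad\la\nabla F,Y\ra=2c(F+1),\label{dF}\\
\nabla^2F=2\sum_a\frac{dx_a^2}{b_a}-2\,dc^2-2\kappa F\,g.\label{hessF}
\end{gather}
In particular $\nabla F\neq0$ on $\partial\Omega$. We call a smooth vector field $X$ on $\Omega$ \emph{admissible} if it is tangent to $\partial\Omega$, that is, if $X(F)=0$ on $\partial\Omega$.

\subsection{Stationary varifolds}
A \emph{$k$-varifold} in $\Omega$ is a finite measure $V$ on the set of pairs $(z,P)$, where $z\in\Omega$ and $P\subset T_zM_\kappa$ is a $k$-plane. Given such a pair, $\top$ and $\perp$ denote the projections onto $P$ and onto its orthogonal complement in $T_zM_\kappa$. We let $v_1,\dots,v_k$ be an orthonormal basis of $P$, and $\divv_PX=\sum_i\la\nabla_{v_i}X,v_i\ra$.

The flow of an admissible field $X$ preserves $\Omega$. The first two derivatives at time zero of the mass of $V$ along this flow are (see \cite{LS,Schoen})
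\begin{equation}\label{variations}
\delta V(X)=\int\divv_PX\,dV,\qquad\delta^2V(X)=\int\big(Q_P(X)+\divv_P(\nabla_XX)\big)\,dV,
\end{equation}
where
\[
Q_P(X)=(\divv_PX)^2-\sum_{i,j}\la\nabla_{v_i}X,v_j\ra\la\nabla_{v_j}X,v_i\ra+\sum_i|(\nabla_{v_i}X)^\perp|^2-\kappa\big(k|X|^2-|X^\top|^2\big).
\]
We say that $V$ is \emph{stationary} if $\delta V(X)=0$ for all admissible $X$. Every vector field of $\partial\Omega$ extends to an admissible one. Hence, for a varifold of $\partial\Omega$, stationarity and second variation agree with the intrinsic notions.

Let $\Sigma$ be as in Theorem~\ref{main}, possibly immersed and non-orientable. Then the varifold $V$ induced by $\Sigma$ is stationary, and
\begin{equation}\label{smooth}
\delta^2V(X)=\delta^2\Sigma(X^\perp,X^\perp)\qquad\text{for all admissible }X.
\end{equation}
Here $\delta^2\Sigma$ is the usual index form, taken in $\partial\Omega$ in case (i), and in $\Omega$, with its boundary term, in case (ii). By definition, $\lambda_1(\Sigma)$ is the infimum of $\delta^2\Sigma(W,W)/\int_\Sigma|W|^2$ over the non-zero normal vector fields $W$.

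\section{The second variation along projective vector fields}\label{second}

For a stationary varifold, the acceleration $\nabla_XX$ in \eqref{variations} matters only through its normal component along $\partial\Omega$. The first lemma records this, together with the effect of a rescaling.

\begin{lemma}\label{rescale}
Let $V$ be a stationary $k$-varifold in $\Omega$ and let $\varphi$ be a smooth function on $\Omega$. Let $X$ and $Z$ be vector fields such that $X$ and $\nabla_XX-Z$ are admissible. Then
\[
\delta^2V(\varphi X)=\int\Big(\varphi^2\big(Q_P(X)+\divv_PZ\big)+|\nabla^\top\varphi|^2|X^\perp|^2+C_P\big(\nabla^\top(\varphi^2)\big)\Big)\,dV,
\]
where $C_P$ is the linear form on $P$ given by
\[
C_P(v)=\la v,X\ra\divv_PX-\la\nabla_{X^\top}X,v\ra+\la\nabla_vX,X^\perp\ra+\la v,Z\ra.
\]
\end{lemma}

\begin{proof}
The field $\nabla_{\varphi X}(\varphi X)-\varphi^2Z=\varphi^2(\nabla_XX-Z)+\varphi X(\varphi)X$ is admissible. By stationarity,
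\[
\delta^2V(\varphi X)=\int\big(Q_P(\varphi X)+\divv_P(\varphi^2Z)\big)\,dV.
\]
Insert $\nabla_{v_i}(\varphi X)=\varphi\nabla_{v_i}X+v_i(\varphi)X$ into the definition of $Q_P$. The two occurrences of $\la\nabla^\top\varphi,X\ra^2$ cancel. With $v=\nabla^\top(\varphi^2)$, we are left with
\[
Q_P(\varphi X)=\varphi^2Q_P(X)+|\nabla^\top\varphi|^2|X^\perp|^2+\la v,X\ra\divv_PX-\la\nabla_{X^\top}X,v\ra+\la\nabla_vX,X^\perp\ra.
\]
It remains to add $\divv_P(\varphi^2Z)=\varphi^2\divv_PZ+\la v,Z\ra$.
\end{proof}

We will apply the lemma to the pairs
\begin{equation}\label{fields}
X_a=b_ac\,\nabla x_a-x_aY,\qquad Z_a=b_ax_a\nabla x_a-b_acY+(k-1)\mu_acx_aX_a,
\end{equation}
and we write $C_P^a$ for the corresponding linear form. In the gnomonic or Klein chart, the flow of $X_a$ consists of projective transformations, although we will not need this fact. In the two proofs below, the index $a$ is fixed, and we abbreviate
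\[
X=X_a,\quad Z=Z_a,\quad\ell=x_a,\quad b=b_a,\quad\mu=\mu_a=1+\kappa b,\quad m=\mu c\ell.
\]

\begin{lemma}\label{admissible}
The fields $X_a$ and $\nabla_{X_a}X_a-Z_a$ are admissible.
\end{lemma}

\begin{proof}
By \eqref{id1} and \eqref{id2},
\[
X(x_d)=bc\,\delta_{ad}-mx_d,\qquad X(c)=\ell-mc.
\]
Therefore $X(F)=-2mF$, so $X$ is admissible and $X(X(F))=0$ on $\partial\Omega$. Using \eqref{hessF}, on $\partial\Omega$ we obtain
\[
(\nabla_XX)(F)=-\nabla^2F(X,X)=-2\sum_d\frac{(bc\,\delta_{ad}-mx_d)^2}{b_d}+2(\ell-mc)^2=2\ell^2-2bc^2.
\]
On the other hand, \eqref{dF} gives $Z(F)=2\ell^2-2bc^2$ on $\partial\Omega$.
\end{proof}

The next lemma is the main computation of the paper.

\begin{lemma}\label{pointwise}
For every $k$-plane $P$ and every index $a$,
\begin{align*}
\mu_a^{-1}\big(Q_P(X_a)+\divv_PZ_a\big)&=\big(|\nabla^\top x_a|^2-k\kappa x_a^2\big)|Y^\perp|^2-\big(kc^2-\kappa|Y^\top|^2\big)\,b_a|\nabla^\perp x_a|^2,\\
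\mu_a^{-1}C_P^a(Y^\top)&=x_a\la\nabla x_a,Y^\top\ra|Y^\perp|^2-c|Y^\top|^2\,b_a|\nabla^\perp x_a|^2.
\end{align*}
\end{lemma}

\begin{proof}
Put
\[
\alpha=\nabla^\top\ell,\quad\beta=\nabla^\perp\ell,\quad T=Y^\top,\quad N=Y^\perp,\quad p=\la\alpha,T\ra,\quad h=\la\beta,N\ra.
\]
Then $X^\top=bc\alpha-\ell T$ and $X^\perp=bc\beta-\ell N$, and \eqref{id2} gives
\begin{equation}\label{relations}
p+h=c\ell,\qquad|\alpha|^2+|\beta|^2=1-\kappa\ell^2,\qquad\kappa\big(|T|^2+|N|^2\big)=1-c^2.
\end{equation}
By \eqref{id1},
\begin{equation}\label{nablaX}
\nabla_vX=-\kappa b\la Y,v\ra\nabla\ell-\la\nabla\ell,v\ra Y-mv.
\end{equation}

We begin with the first identity. From \eqref{nablaX} we read off
\begin{align*}
\divv_PX&=-\mu p-km,\\
\sum_{i,j}\la\nabla_{v_i}X,v_j\ra\la\nabla_{v_j}X,v_i\ra&=(1+\kappa^2b^2)p^2+2\kappa b|\alpha|^2|T|^2+2\mu mp+km^2,\\
\sum_i|(\nabla_{v_i}X)^\perp|^2&=\kappa^2b^2|T|^2|\beta|^2+2\kappa b\,ph+|\alpha|^2|N|^2.
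\end{align*}
Since $p^2+ph=c\ell p$, it follows that
\begin{equation}\label{Q}
\begin{aligned}
Q_P(X)={}&2\kappa b\,c\ell p-2\kappa b|\alpha|^2|T|^2+\kappa^2b^2|T|^2|\beta|^2+|\alpha|^2|N|^2\\
&-k\kappa|X^\perp|^2+(k-1)\big(2\mu mp+km^2-\kappa|X^\top|^2\big).
\end{aligned}
\end{equation}
Next, $\nabla m=\mu(c\nabla\ell-\kappa\ell Y)$, so that
\[
\divv_P(mX)=\mu\big(bc^2|\alpha|^2+\kappa\ell^2|T|^2\big)-2\mu mp-km^2,
\]
and
\begin{equation}\label{divZ}
\divv_PZ=b|\alpha|^2+\kappa b|T|^2-kb(c^2+\kappa\ell^2)+(k-1)\divv_P(mX).
\end{equation}
To combine these formulas, consider the field $K=c\nabla\ell+\kappa\ell Y$. By \eqref{id2} we have $|K|^2=c^2+\kappa\ell^2$, and expanding the squares gives
\begin{align*}
b|K^\top|^2+\kappa|X^\top|^2&=\mu\big(bc^2|\alpha|^2+\kappa\ell^2|T|^2\big),\\
b|K^\perp|^2+\kappa|X^\perp|^2&=\mu\big(bc^2|\beta|^2+\kappa\ell^2|N|^2\big).
\end{align*}
By the first of these, the terms with the factor $k-1$ in \eqref{Q} and \eqref{divZ} add up to $(k-1)b|K^\top|^2$. By the second,
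\[
(k-1)b|K^\top|^2-kb|K|^2-k\kappa|X^\perp|^2=-k\mu\big(bc^2|\beta|^2+\kappa\ell^2|N|^2\big)-b|K^\top|^2.
\]
Since $|K^\top|^2=c^2|\alpha|^2+2\kappa c\ell p+\kappa^2\ell^2|T|^2$, we arrive at
\begin{align*}
Q_P(X)+\divv_PZ={}&-k\mu\big(bc^2|\beta|^2+\kappa\ell^2|N|^2\big)+\kappa^2b^2|T|^2|\beta|^2+|\alpha|^2|N|^2\\
&+b(1-c^2)|\alpha|^2+\kappa b(1-\kappa\ell^2)|T|^2-2\kappa b|\alpha|^2|T|^2.
\end{align*}
By \eqref{relations}, the second line equals $\kappa b|\alpha|^2|N|^2+\kappa b|T|^2|\beta|^2$. Hence
\[
Q_P(X)+\divv_PZ=\mu\Big(|\alpha|^2|N|^2+\kappa b|T|^2|\beta|^2-kbc^2|\beta|^2-k\kappa\ell^2|N|^2\Big),
\]
which is the first identity.

For the second identity, \eqref{nablaX} and \eqref{fields} give
\begin{align*}
\la\nabla_{X^\top}X,T\ra&=-(\kappa bp+m)\la T,X\ra-|T|^2\la\alpha,X\ra,\\
\la\nabla_TX,X^\perp\ra&=-\kappa b|T|^2\big(bc|\beta|^2-\ell h\big)-p\big(bch-\ell|N|^2\big),\\
\la T,Z\ra&=b\ell p-bc|T|^2+(k-1)m\la T,X\ra.
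\end{align*}
In $C_P^a(T)$, the total coefficient of $\la T,X\ra$ is
\[
-\mu p-km+\kappa bp+m+(k-1)m=-p,
\]
and $|T|^2\la\alpha,X\ra-p\la T,X\ra=bc\big(|\alpha|^2|T|^2-p^2\big)$. Therefore
\begin{align*}
C_P^a(T)={}&bc|T|^2\big(|\alpha|^2-1\big)+\kappa b\ell h|T|^2-\kappa b^2c|T|^2|\beta|^2\\
&+b\ell p-bcp(p+h)+\ell p|N|^2.
\end{align*}
By \eqref{relations}, the first line equals $-\mu bc|T|^2|\beta|^2-\kappa b\ell p|T|^2$, and the second equals $\kappa b\ell p|T|^2+\mu\ell p|N|^2$. Their sum is $\mu\big(\ell p|N|^2-bc|T|^2|\beta|^2\big)$, as claimed.
\end{proof}

\section{Proof of the main results}\label{proofs}

We now sum over $a$ with the weights $\mu_a^{-1}$. For a $k$-plane $P$ at a point of $\Omega$, set
\[
G_P=\sum_ab_a|\nabla^\perp x_a|^2-|Y^\perp|^2,\qquad E_P=\sum_a\mu_a^{-1}|X_a^\perp|^2.
\]

\begin{lemma}\label{sum}
For every $k$-plane $P$,
\begin{align*}
\sum_a\mu_a^{-1}\big(Q_P(X_a)+\divv_PZ_a\big)&=-\big(kc^2-\kappa|Y^\top|^2\big)G_P,\\
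\sum_a\mu_a^{-1}C_P^a(Y^\top)&=-c|Y^\top|^2G_P.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{id2} and \eqref{id3},
\[
\sum_a\big(|\nabla^\top x_a|^2-k\kappa x_a^2\big)=k-\kappa|Y^\top|^2-k(1-c^2)=kc^2-\kappa|Y^\top|^2,
\]
and $\sum_ax_a\la\nabla x_a,Y^\top\ra=c|Y^\top|^2$. Both formulas now follow from Lemma~\ref{pointwise}.
\end{proof}

The inequality $F\leq0$ has played no role so far. It enters in the comparison between $G_P$ and $E_P$.

\begin{lemma}\label{inequality}
For every $k$-plane $P$ at a point $z\in\Omega$, with $1\leq k\leq n$,
\[
0\leq E_P\leq\sn^2(r)\,c^2\,G_P.
\]
Moreover, $E_P>0$ unless $k=n$, $z\in\partial\Omega$ and $P=T_z\partial\Omega$.
\end{lemma}

\begin{proof}
Let $v\in T_zM_\kappa$, and put $\xi_a=\la\nabla x_a,v\ra$ and $t=\la Y,v\ra$. By \eqref{id3} we have $\sum_ax_a\xi_a=ct$. Since $\la X_a,v\ra=b_ac\xi_a-x_at$,
\[
\sum_a\frac{\la X_a,v\ra^2}{b_a}=c^2\sum_ab_a\xi_a^2-2c^2t^2+(F+c^2)t^2=c^2\Big(\sum_ab_a\xi_a^2-t^2\Big)+Ft^2.
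\]
We have $F\leq0$, and $\mu_a^{-1}\leq\sn^2(r)/b_a$ by \eqref{mu}. Letting $v$ run through an orthonormal basis of $P^\perp$, we obtain the inequality.

Suppose now that $v\neq0$ is orthogonal to all the $X_a$. Then $c\xi_a=tx_a/b_a$ for every $a$. Here $t\neq0$, for otherwise $\xi=0$ and \eqref{id3} gives $v=0$. Multiplying by $x_a$ and summing, we find $c^2t=(F+c^2)t$, so $z\in\partial\Omega$. The vector $v$ is determined by $t$, so the vectors orthogonal to all the $X_a$ form a line. By Lemma~\ref{admissible}, this line is the normal line of $\partial\Omega$. Thus $E_P=0$ forces $z\in\partial\Omega$ and $P=T_z\partial\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{varifold}]
Let $V$ be as in Theorem~\ref{varifold}, and write $\Lambda=k/\sn^2(r)$. Choose
\[
\varphi=1\quad\text{if }\kappa\leq0,\qquad\varphi=\frac1c\quad\text{if }\kappa>0.
\]
By Lemmas~\ref{rescale} and~\ref{admissible},
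\[
\sum_a\mu_a^{-1}\delta^2V(\varphi X_a)=\int I_P\,dV,
\]
where $I_P$ is the weighted sum of the integrands in Lemma~\ref{rescale}. We claim that
\begin{equation}\label{claim}
I_P\leq-\Lambda\varphi^2E_P.
\end{equation}

If $\kappa\leq0$, then Lemmas~\ref{sum} and~\ref{inequality} give
\[
I_P=-\big(kc^2-\kappa|Y^\top|^2\big)G_P\leq-kc^2G_P\leq-\Lambda E_P.
\]
If $\kappa>0$, then $\nabla^\top\varphi=\kappa c^{-2}Y^\top$ and $\nabla^\top(\varphi^2)=2\kappa c^{-3}Y^\top$. Hence, by Lemma~\ref{sum},
\begin{align*}
I_P&=-\frac{kc^2-\kappa|Y^\top|^2}{c^2}\,G_P+\frac{\kappa^2|Y^\top|^2}{c^4}\,E_P-\frac{2\kappa|Y^\top|^2}{c^2}\,G_P\\
&=-kG_P-\frac{\kappa|Y^\top|^2}{c^2}\Big(G_P-\frac{\kappa}{c^2}E_P\Big).
\end{align*}
The last parenthesis is non-negative, by Lemma~\ref{inequality} and because $\kappa\sn^2(r)<1$. Thus $I_P\leq-kG_P\leq-\Lambda c^{-2}E_P$, and \eqref{claim} is proved.

Integrating \eqref{claim}, we get
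\[
\sum_a\mu_a^{-1}\Big(\delta^2V(\varphi X_a)+\Lambda\int|\varphi X_a^\perp|^2\,dV\Big)\leq0.
\]
If one of the summands is negative, the corresponding field $X=\varphi X_a$ has the required properties. Otherwise all the summands vanish. By Lemma~\ref{inequality} and the assumption on $V$, we have $\int\varphi^2E_P\,dV>0$. We may therefore choose $a$ with $\int|\varphi X_a^\perp|^2\,dV>0$, and again take $X=\varphi X_a$. This proves Theorem~\ref{varifold}.

For Theorem~\ref{main}, apply this to the varifold induced by $\Sigma$. When $k=n$ we are in case (ii), where $\Sigma$ meets $\partial\Omega$ orthogonally, so the varifold is not carried by the tangent planes of $\partial\Omega$. By \eqref{smooth}, the normal field $X^\perp$ is not identically zero, and its Rayleigh quotient is at most $-\Lambda$.
\end{proof}

\begin{remark}
The absence of stable varifolds persists for all metrics on $\partial\Omega$ that are sufficiently $C^2$-close to the induced one. Indeed, for a $k$-plane $P$ tangent to $\partial\Omega$, we have
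\[
I_P=\sum_a\mu_a^{-1}J_a''(P)-\divv_PW,\qquad W=\sum_a\mu_a^{-1}\big(\nabla_{\varphi X_a}(\varphi X_a)-\varphi^2Z_a\big),
\]
where $J_a''(P)$ is the second derivative at time zero of the Jacobian on $P$ of the flow of $\varphi X_a$. Keep the tangent fields $\varphi X_a$ and $W$ fixed. The right-hand side is then intrinsic to $\partial\Omega$, and depends continuously on the $2$-jet of the metric. For $1\leq k\leq n-1$ it is strictly negative on the compact Grassmann bundle of $\partial\Omega$, so it stays negative for nearby metrics.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cone}]
Let $W$ be a normal field along $\Sigma$, extended to the cone by parallel transport along the rays. Let $f$ be a smooth function of the distance $s$ from the vertex, compactly supported in $(0,\infty)$. Separating variables as in \cite[Section 6]{Simons}, the second variation of the cone in the direction $fW$ is
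\[
\int_0^\infty s^k(f')^2\,ds\int_\Sigma|W|^2+\int_0^\infty s^{k-2}f^2\,ds\,\Big(\delta^2\Sigma(W,W)+k\int_\Sigma|W|^2\Big).
\]
In case (ii), the boundary term scales like the other angular terms and is included in $\delta^2\Sigma$. The infimum of $\int s^k(f')^2\,ds\big/\int s^{k-2}f^2\,ds$ is the Hardy constant $(k-1)^2/4$. Hence the cone is stable if and only if
\[
-\lambda_1(\Sigma)\leq k+\frac{(k-1)^2}{4}=\frac{(k+1)^2}{4}.
\]
By Theorem~\ref{main}, this requires $\sin^2r\geq4k/(k+1)^2$.

Finally, let $\partial\Omega$ be a geodesic sphere of radius $r$ and let $\Sigma$ be a great $k$-sphere in it. Then $\lambda_1(\Sigma)=-k/\sin^2r$, so the cone over $\Sigma$ is stable whenever $\sin r\geq2\sqrt k/(k+1)$.
\end{proof}

\end{document}
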